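\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohs}{\mathcal{O}^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\hkc}{\textsc{Hypergraph $k$-Cut}}
\newcommand{\pkc}{\textsc{Penalized $k$-Cut}}

\title{Hypergraph $k$-Cut of Subpolynomial Rank\\ Has a Parameterized Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \hkc{} problem asks to split the vertices of a weighted hypergraph into $k$ nonempty parts so that the hyperedges meeting more than one part have the least possible weight. We give a randomized $(1+\eps)$-approximation algorithm whose running time is $(kr/\eps)^{\Oh(k)}$ times a fixed polynomial in the input size, where $r$ is the size of the largest hyperedge. Such a scheme was known for graphs, but, to our knowledge, not even for $r=3$. Our scheme is fixed parameter tractable in $k$ and $\eps$ whenever $r\le n^{o(1)}$, while for $r\le n^{\rho}$ with any fixed $\rho>0$ the task is W[1]-hard. The main tool is an algorithm that optimizes over all partitions cutting at most $s$ hyperedges, in time exponential only in the number of parts and in the VC-dimension of the cuts of size at most $s$. For bounded rank it also gives parameterized approximation schemes for the connectivity, min-max and multicriteria objectives.
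\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \hkc{} consists of an $n$-vertex hypergraph with nonnegative weights on its hyperedges, and an integer $k$ with $2\le k\le n$. A \emph{$k$-cut} is a partition of the vertices into $k$ nonempty parts, and its weight is the total weight of the hyperedges that meet at least two parts. The goal is to find a $k$-cut of minimum weight. The problem can be solved exactly in time $\Ohs(n^{\Oh(k)})$~\cite{CXY,FPZ,CC20}, where $\Ohs(\cdot)$ hides a fixed polynomial in the input size. It is W[1]-hard with parameter $k$ already on graphs~\cite{DEFPR}.

This paper is about approximations that can be computed without $k$ in the exponent of $n$. For graphs the answer is known: Lokshtanov, Saurabh and Surianarayanan~\cite{LSS} gave a $(1+\eps)$-approximation in time $\Ohs((k/\eps)^{\Oh(k)})$. For unrestricted hypergraphs such a \emph{parameterized approximation scheme} is unlikely to exist, because the unweighted problem stays W[1]-hard when the optimum is a second parameter~\cite{CL,CC20}. The hard instances have large \emph{rank}, that is, they contain large hyperedges. As far as we know, the whole range between graphs and these instances was open, starting with rank three. We show that a scheme exists, and that the rank enters only the base of its running time.

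\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an instance of \hkc{} of rank at most $r$ and $\eps\in(0,1]$, runs in time $\Ohs((kr/\eps)^{\Oh(k)})$ and returns a $k$-cut. With probability at least $2/3$, its weight is at most $1+\eps$ times the minimum.
\end{theorem}

If $r\le n^{o(1)}$, then $r^{\Oh(k)}\le n$ as soon as $n$ is large in terms of $k$, so the running time has the form $\Ohs(f(k,\eps))$. This is the right threshold. For every fixed $\rho>0$, such a scheme for rank $n^\rho$ would give a randomized fixed parameter algorithm for \textsc{Clique} (Theorem~\ref{thm:lower}). For $r=2$, Theorem~\ref{thm:main} gives the bound of~\cite{LSS}.

When the rank is a parameter too, our method applies to other objectives (Theorem~\ref{thm:general}). These include the sum and the maximum of the boundaries of the parts, the connectivity objective, and cuts subject to $d$ budgets. In the last case $d$ is also a parameter. For example, if a graph has a cut that respects $d$ given budgets, then we find a cut exceeding none of them by more than a factor $1+\eps$ in time $\Ohs((2d/\eps)^{\Oh(d)})$.

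\bigskip\noindent
{\bf Our methods.}
As in~\cite{LSS}, random sampling reduces the problem to unweighted instances whose optimum $s$ is polynomial in $k$, $r$, $1/\eps$ and $\log n$. The work lies in solving these instances exactly in time $\Ohs((krs)^{\Oh(k)})$. The algorithm for graphs is guided by a spanning tree that an optimum solution crosses $\Oh(k)$ times~\cite{Thorup}. If we replace hyperedges by stars and pack trees, we are only guaranteed $\Oh(kr)$ crossings, which would put the rank in the exponent. We therefore use no spanning tree.

Instead, we measure the family of small cuts by its VC-dimension. Call a vertex set $Z$ \emph{$s$-shattered} if every bipartition of $Z$ extends to a bipartition of all vertices that cuts at most $s$ hyperedges. Our main technical result says that large shattered sets are the only obstacle to a fast algorithm.

\begin{theorem}\label{thm:simple}
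There is a randomized algorithm that, given an unweighted hypergraph $H$ of rank at most $r$ and integers $s\ge1$ and $D\ge k\ge2$, runs in time $\Ohs((Drs)^{\Oh(D)})$. If $H$ has a $k$-cut of weight at most $s$, then with probability at least $9/10$ it returns either such a $k$-cut or an $s$-shattered set of size $D$.
\end{theorem}

An uncrossing argument turns any $s$-shattered set of size $4k$ into a $k$-cut of weight at most $s$, whatever the rank. So for $D=4k$ both outcomes solve the problem.

We prove Theorem~\ref{thm:simple} by dynamic programming over a tree decomposition with unbreakable bags. The absence of shattered sets is used twice. First, it limits the number of ways in which a solution can partition a small vertex set. Second, it lets us cut every bag down to small independent pieces, by a random process that preserves a fixed solution with probability $(rs)^{-\Oh(D)}$.

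\bigskip\noindent
{\bf Related work on $k$-cuts.}
On graphs the problem is polynomial for fixed $k$ and NP-hard in general~\cite{GH}. It has a polynomial-time $2$-approximation~\cite{SV}, which is optimal under the Small Set Expansion Hypothesis~\cite{Man}. Gupta, Lee and Li~\cite{GLL18} were the first to beat the factor $2$ in fixed parameter time. The ratio went down to $5/3+\eps$~\cite{KL} and then to $1+\eps$~\cite{LSS}. Li and Vaughn~\cite{LV} recently made the dependence on the size of the graph near-linear. Chandrasekaran and Wang~\cite{CW} obtained a scheme for the min-max objective in graphs, with running time $\Ohs((k/\eps)^{\Oh(k^2)})$. These three schemes all rely on tree packing.

For hypergraphs, Fukunaga~\cite{Fuk} gave a polynomial algorithm for fixed $k$ and $r$, and the restriction on $r$ was removed in~\cite{CXY,FPZ,CC20}. When $k$ is part of the input, the approximation ratios we are aware of grow with the rank or with $k$. For instance, Bao, Wang and Zhao~\cite{BWZ} obtain the ratio $(1+\eps)r$. Chekuri and Li~\cite{CL} showed that for unbounded rank the approximability of the problem is tied to that of \textsc{Densest $k$-Subgraph}. Our lower bound is a padded form of their reduction. Minimum cuts with $d$ criteria were studied by Armon and Zwick~\cite{AZ} in graphs, and in~\cite{BCX,CCZ} in hypergraphs. In those algorithms the exponent of $n$ grows with $d$.

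\bigskip\noindent
{\bf Related work on the structure of small cuts.}
Tree decompositions with unbreakable bags are due to Cygan, Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{CLPPS}. So is the plan of running a dynamic program over them and handling a large bag by colour coding, which builds on~\cite{CCHPP}. We use the polynomial-time decomposition of~\cite{LSS}, a variant of the one in~\cite{CKL}, as a black box.

Kleinberg~\cite{Kle} and Feige and Mahdian~\cite{FM} used the fact that cuts of size $s$ in a connected graph have VC-dimension $\Oh(s)$. We need a bound that does not depend on $s$. Gupta, Lee and Li~\cite{GLL19} applied extremal set theory to the cuts that are cheap compared with a minimum $k$-cut of a graph. For hypergraphs, Chandrasekaran and Chekuri~\cite{CC20} proved an uncrossing theorem, from which Beideman, Chandrasekaran and Wang~\cite{BCW} deduced that every cut cheaper than a minimum $k$-cut is determined by $\Oh(k)$ terminals. Our Lemma~\ref{lem:uncross} is a version of that uncrossing theorem. What we add is the algorithm of Theorem~\ref{thm:simple}, which turns information of this kind into a running time with base $krs$ rather than $n$.

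\bigskip\noindent
{\bf Organisation of the paper.}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:opt} proves Theorem~\ref{thm:simple} in a more general form. Section~\ref{sec:kcut} applies it to $k$-cuts of small integer cost, and Section~\ref{sec:weights} handles arbitrary weights and proves Theorem~\ref{thm:main}. The lower bound is in Section~\ref{sec:lower}, and open questions are in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

A hypergraph $H=(V,E)$ has a multiset $E$ of nonempty subsets of $V$ as its hyperedges. Throughout, $n=|V|$, and $r\ge2$ bounds the size of every hyperedge. Weights $w(e)$ are nonnegative rationals, and $H$ is \emph{unweighted} if they all equal $1$. The \emph{primal graph} of $H$ is the simple graph on $V$ in which two vertices are adjacent if they share a hyperedge. In a graph $G$, we write $N_G(X)$ and $N_G[X]$ for the open and closed neighbourhoods of a set $X$.

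For $U\subseteq V$, let $\delta_H(U)$ consist of the hyperedges that meet both $U$ and $V\setminus U$. A \emph{colouring} of a set is a map from it to $[k]=\{1,\ldots,k\}$. For a colouring $c$ of $V$, let $\delta_H(c)$ consist of the hyperedges on which $c$ is not constant. We identify $k$-cuts with surjective colourings of $V$. If $H$ is unweighted, $\lambda_H(u,v)$ is the least number of hyperedges whose deletion separates $u$ from $v$. We omit subscripts when no confusion can arise.

\begin{definition}[\bf shattered set]
For $A\subseteq Z\subseteq V$ put
\[
\mu_Z(A)=\min\{w(\delta(U)) : U\subseteq V,\ U\cap Z=A\}.
\]
The set $Z$ is \emph{$s$-shattered} if $\mu_Z(A)\le s$ for every $A\subseteq Z$.
\end{definition}

Note that $\mu_Z(A)=\mu_Z(Z\setminus A)$. This value, and a set $U$ attaining it, can be found by one maximum flow computation~\cite{Law}.

\begin{definition}[\bf compact tree decomposition]
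A \emph{tree decomposition} of a graph $G$ consists of a rooted tree $T$ and \emph{bags} $\beta(t)\subseteq V(G)$ for $t\in V(T)$. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{adhesion} $\sigma(t)$ is the intersection of $\beta(t)$ with the bag of the parent of $t$; it is empty at the root. Let $\gamma(t)$ be the union of the bags in the subtree rooted at $t$, and let $\alpha(t)=\gamma(t)\setminus\sigma(t)$. The decomposition is \emph{compact} if, whenever $\sigma(t)\ne\emptyset$, the graph $G[\alpha(t)]$ is connected and $N_G(\alpha(t))=\sigma(t)$.
\end{definition}

We use three standard facts. Every clique lies in a bag. The sets $\alpha(t')$, over the children $t'$ of $t$, partition $\gamma(t)\setminus\beta(t)$, and no edge joins two of them. Finally, the neighbourhood of any component of $G-\beta(t)$ is contained in $\sigma(t)$ or in $\sigma(t')$ for some child $t'$ of $t$.

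\begin{definition}[\bf edge-unbreakable set]
A set $X\subseteq V(G)$ is \emph{$(q,h)$-edge-unbreakable} if $\min(|X\cap U|,|X\setminus U|)\le q$ for every $U\subseteq V(G)$ with $|\delta_G(U)|\le h$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.1]{LSS}}]\label{thm:decomp}
Given a graph $G$ and a positive integer $h$, one can compute in polynomial time a compact tree decomposition of $G$ whose adhesions have size at most $h$ and whose bags are $((h+1)^5,h)$-edge-unbreakable.
\end{theorem}

For a disconnected graph we apply the theorem to each component and add a root with an empty bag.

Next, consider a graph with a set of pairwise nonadjacent \emph{terminals}. The \emph{element-connectivity} of two terminals is the least number of non-terminals whose deletion separates them. It is computable by maximum flow. The following lemma of Chekuri and Korula extends a result of Hind and Oellermann~\cite{HO}.

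\begin{lemma}[Reduction Lemma of \cite{CK}]\label{lem:reduction}
For every edge joining two non-terminals, either deleting it preserves the element-connectivities of all pairs of terminals, or contracting it does.
\end{lemma}

Let $\Phi$ be a family of colourings of a finite nonempty set $Z$. A set $S\subseteq Z$ is \emph{Natarajan-shattered} by $\Phi$ if there are colourings $\varphi_0,\varphi_1$ of $S$, different at every point, such that for every $A\subseteq S$ some member of $\Phi$ agrees with $\varphi_0$ on $A$ and with $\varphi_1$ on $S\setminus A$.

\begin{lemma}[{\cite{Nat}; see \cite[Lemma 29.4]{SSBD}}]\label{lem:natarajan}
If every set Natarajan-shattered by $\Phi$ has at most $m$ elements, then $|\Phi|\le(k^2|Z|)^m$.
\end{lemma}

Last, we recall the Chernoff bounds. Let $X$ be a sum of independent random variables with values in $[0,r]$, and let $0<\eta<1$. Then
\begin{equation}\label{eq:chernoff}
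\begin{aligned}
\Pr[X\ge(1+\eta)m]&\le \exp(-\eta^2m/(3r)) &&\text{if } \mathbb{E}X\le m,\\
\Pr[X\le(1-\eta)m]&\le \exp(-\eta^2m/(2r)) &&\text{if } \mathbb{E}X\ge m\ge 0.
\end{aligned}
\end{equation}

\section{Optimizing over small cuts}\label{sec:opt}

The proof of Theorem~\ref{thm:simple} does not depend on the objective function, so we prove a statement that covers all our applications. Let $(M,+)$ be a finite commutative monoid, given by its addition table. Suppose that each hyperedge $e$ has a function $f_e:[k]^e\to M$ that can be evaluated in polynomial time. The \emph{value} of a colouring $c$ of $V$ is $\val(c)=\sum_{e\in E}f_e(c|_e)$.

\begin{theorem}\label{thm:opt}
There is a randomized algorithm that takes an unweighted hypergraph $H$ of rank at most $r$, integers $s\ge1$ and $D\ge k\ge2$, and $M$ and $(f_e)_{e\in E}$ as above. It runs in time $\Ohs((Drs)^{\Oh(D)})$ and outputs either an $s$-shattered set of size $D$ or a list of colourings of $V$. For every colouring $c$ with $|\delta(c)|\le s$, with probability at least $9/10$ the output is a shattered set or contains a colouring of value $\val(c)$.
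\end{theorem}

To obtain Theorem~\ref{thm:simple}, add a hyperedge $\{v\}$ for every vertex $v$. Let the value of a colouring record the set of colours it uses and the number of hyperedges it cuts, truncated at $s+1$. This is a monoid of size $2^k(s+2)$.

\subsection{Proof overview}

Fix a colouring $c$ that cuts at most $s$ hyperedges. In this overview, ``small'' means polynomial in $D$, $r$ and $s$. Suppose that there is no shattered set of size $D$. Then for any set $Z$ we can list $(k|Z|)^{\Oh(D)}$ candidates for $c|_Z$ (Section~\ref{ssec:adm}). So if all bags of the decomposition were small, a routine dynamic program would finish the proof.

In a large bag, unbreakability implies that $c$ uses a single colour outside a small set $W$. In Section~\ref{ssec:torso} we replace everything outside the bag by hyperedges inside it, keeping the connectivity between its vertices. In Section~\ref{ssec:shrink} we then sample a superset of $W$ whose components are small. Guessing the vertices of $W$ one by one would be too expensive, since we can pay for only $\Oh(D)$ guesses. So we first contract random hyperedges. This may still leave many clusters in $W$, as up to $r-1$ of them can hang on one hyperedge that leaves $W$. However, all but $D$ of the clusters then meet more than $s/(2D)$ of the at most $s$ hyperedges that leave $W$. Hence $\Oh(D)$ clusters dominate all the others, and it is enough to guess those.

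Section~\ref{ssec:dp} combines these steps in a dynamic program.

\subsection{Admissible colourings}\label{ssec:adm}

The next definition and lemma allow weights and any real $s\ge0$, because we use them again in Section~\ref{sec:weights}.

\begin{definition}[\bf admissible colouring]
A colouring $\varphi$ of $Z\subseteq V$ is \emph{$s$-admissible} if $\mu_Z(\varphi^{-1}(C))\le s$ for every $C\subseteq[k]$.
\end{definition}

A colouring $c$ of $V$ with $w(\delta(c))\le s$ is $s$-admissible, since $\delta(c^{-1}(C))\subseteq\delta(c)$. Every restriction of an $s$-admissible colouring is $s$-admissible.

\begin{lemma}\label{lem:adm}
Let $Z\subseteq V$ be nonempty and let $D\ge k$. If $Z$ has no $s$-shattered subset of size $D$, then it has at most $(k^2|Z|)^{2D}$ colourings that are $s$-admissible. In time $\Ohs((k|Z|)^{\Oh(D)})$ one can either find an $s$-shattered set of size $D$ or list all $s$-admissible colourings of $Z$.
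\end{lemma}

\begin{proof}
Suppose that the admissible colourings Natarajan-shatter a set $S$ of size $2D$, with witnesses $\varphi_0,\varphi_1$. For each $x\in S$, a uniformly random set $C\subseteq[k]$ contains exactly one of $\varphi_0(x)$ and $\varphi_1(x)$ with probability $1/2$. So there are a set $C$ and a set $S'\subseteq S$ of size $D$ such that this happens for all $x\in S'$. For any $A\subseteq S'$ we can now choose between $\varphi_0(x)$ and $\varphi_1(x)$ at each point so as to obtain an admissible $\varphi$ with $\varphi^{-1}(C)\cap S'=A$. Thus $\mu_{S'}(A)\le s$, and $S'$ is $s$-shattered. The first statement follows from Lemma~\ref{lem:natarajan}.

The algorithm first tests every $D$-element subset of $Z$, using $2^D$ flow computations for each. If none is shattered, it orders $Z$ and lists the admissible colourings of each prefix in turn. To pass to the next prefix, it extends each listed colouring in $k$ ways and tests each extension with $2^k$ flow computations. The first statement bounds the length of every list.
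\end{proof}

For the rest of Section~\ref{sec:opt}, we fix an input as in Theorem~\ref{thm:opt}. We need one more consequence of the absence of shattered sets.

\begin{lemma}\label{lem:conn}
In polynomial time one can either find an $s$-shattered set of size $D$ or verify that
\begin{equation}\label{eq:conn}
\text{among any $D$ distinct vertices there are two, $u$ and $v$, with $\lambda_H(u,v)>s/D$.}
\end{equation}
\end{lemma}

\begin{proof}
The relation ``$u=v$ or $\lambda_H(u,v)>s/D$'' is an equivalence relation. If it has fewer than $D$ classes, then~\eqref{eq:conn} holds. Otherwise let $Z$ consist of $D$ pairwise inequivalent vertices. Start with $F=\emptyset$. While two vertices of $Z$ are connected in $H-F$, add to $F$ at most $s/D$ hyperedges that separate them. Each step refines the partition of $Z$ by components, so there are at most $D-1$ steps and $|F|\le s$. At the end, every subset of $Z$ equals $U\cap Z$ for some union $U$ of components of $H-F$, and $\delta(U)\subseteq F$. Hence $Z$ is $s$-shattered.
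\end{proof}

From now on we assume~\eqref{eq:conn}.

\subsection{Torsos}\label{ssec:torso}

Put
\[
h=sr^2,\qquad q=3(h+1)^5+sr+(s+1)h .
\]
Let $G$ be the primal graph of $H$, and let $(T,\beta)$ be the decomposition that Theorem~\ref{thm:decomp} gives for $G$ and $h$.

\begin{definition}[\bf torso]
The \emph{torso} $\Gamma_t$ of a node $t$ is the graph obtained from $G[\beta(t)]$ by making a clique of $\sigma(t)$, and of $\sigma(t')$ for every child $t'$ of $t$.
\end{definition}

\begin{lemma}\label{lem:major}
Let $c$ be a colouring of $V$ with $|\delta(c)|\le s$, and let $t\in V(T)$. There is a colour $a$ such that the set $W=\beta(t)\setminus c^{-1}(a)$ satisfies $|N_{\Gamma_t}[W]|\le q$.
\end{lemma}

\begin{proof}
Write $q_0=(h+1)^5$. We first find $a$ with $|W|\le3q_0$. If $|\beta(t)|\le3q_0$, any colour will do, so assume otherwise. At most $s\binom r2\le h$ edges of $G$ have ends of different colours. Hence for each $C\subseteq[k]$, one of the sets $\beta(t)\cap c^{-1}(C)$ and $\beta(t)\setminus c^{-1}(C)$ has at most $q_0$ vertices. Suppose that every colour appears at most $q_0$ times in $\beta(t)$. Adding colours one at a time, we find $C$ with $q_0<|\beta(t)\cap c^{-1}(C)|\le2q_0$, a contradiction. So some colour $a$ appears more than $q_0$ times, and then $|W|\le q_0$.

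Now let $v\in N_{\Gamma_t}(W)$. Then $v$ has colour $a$, and it has a neighbour of another colour. Thus $v$ lies in a hyperedge of $\delta(c)$, or in $\sigma(t)$, or in $\sigma(t')$ for a child $t'$ such that $c$ is not constant on $\sigma(t')$. The first two cases account for at most $sr+h$ vertices.

Consider a child $t'$ as in the third case. Some hyperedge of $\delta(c)$ meets $\alpha(t')$. Otherwise, by compactness, $c$ would be constant on $N_G[\alpha(t')]\supseteq\sigma(t')$. A hyperedge is a clique of $G$, so it meets $\alpha(t')$ for at most one child $t'$. Hence there are at most $s$ such children, and they account for at most $sh$ vertices.
\end{proof}

Two vertices of a bag may be highly connected only through long paths outside the bag. The next lemma shortcuts such paths. It is a form of hypergraph splitting-off (compare~\cite{BCKK}), and we derive it from Lemma~\ref{lem:reduction}.

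\begin{lemma}\label{lem:split}
For every node $t$ one can compute in polynomial time an unweighted hypergraph $H_t$ on $\beta(t)$ such that:
\begin{enumerate}[(i)]
\item every hyperedge of $H_t$ is a clique of $\Gamma_t$;
\item $\lambda_{H_t}(u,v)=\lambda_H(u,v)$ for all distinct $u,v\in\beta(t)$;
\item $|\delta_{H_t}(c|_{\beta(t)})|\le|\delta_H(c)|$ for every colouring $c$ of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a graph $J$ whose terminals are the vertices of $\beta(t)$ and whose non-terminals are the hyperedges of $H$. Join a terminal $v$ to $e$ if $v\in e$. Join two hyperedges if they share a vertex outside $\beta(t)$. Deleting a set of hyperedges separates two terminals in $J$ exactly when it separates them in $H$. So the element-connectivities in $J$ are given by $\lambda_H$.

Apply Lemma~\ref{lem:reduction} until no two non-terminals are adjacent, using flows to decide at each step whether to delete or to contract. Each remaining non-terminal $x$ arises by contracting a set $E_x\subseteq E$ that is connected in $J$, and these sets are disjoint. The neighbourhood of $x$ is $e_x=\beta(t)\cap\bigcup_{e\in E_x}e$. Let the hyperedges of $H_t$ be the nonempty sets $e_x$, with multiplicities. Apart from isolated non-terminals, the final graph is the incidence graph of $H_t$, which gives~(ii).

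Any two vertices of $e_x$ are joined by a path of $G$ with no internal vertex in $\beta(t)$. So they are adjacent in $G$, or they are neighbours of one component of $G-\beta(t)$. In both cases they are adjacent in $\Gamma_t$, which gives~(i). Finally, if $E_x$ contains no hyperedge of $\delta_H(c)$, then $c$ is constant on $\bigcup_{e\in E_x}e$, and so on $e_x$. Since the sets $E_x$ are disjoint, (iii) follows.
\end{proof}

\subsection{Shrinking a bag}\label{ssec:shrink}

We come to the main step. Its proof combines random contraction~\cite{KS} with random separation~\cite{CCC}.

\begin{lemma}\label{lem:shrink}
There is a randomized algorithm that, given a node $t$, runs in time $\Ohs((Dq)^{\Oh(1)})$ and outputs a set $K\subseteq\beta(t)$ such that:
\begin{enumerate}[(a)]
\item every component of $\Gamma_t[K]$ has at most $3Dq^2$ vertices;
\item for every $W\subseteq\beta(t)$ with $|N_{\Gamma_t}[W]|\le q$ and $|\delta_{H_t}(W)|\le s$, we have $\Pr[W\subseteq K]\ge q^{-17D}$.
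\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\Gamma=\Gamma_t$ and $\delta=\delta_{H_t}$. The algorithm has two phases.

The first phase maintains a partition of $\beta(t)$ into \emph{clusters}, starting from singletons. It runs for $R=\lceil6\ln(2q)\rceil$ rounds. In each round, every hyperedge of $H_t$ is selected independently with probability $D/(s+D)$. For each selected hyperedge, we merge all clusters that it meets.

In the second phase, call a cluster $X$ \emph{small} if $|N_\Gamma[X]|\le q$. Let $\Lambda$ be the graph on the small clusters in which two clusters are adjacent if an edge of $\Gamma$ joins them. Mark each small cluster independently with probability $q^{-3}$. Let $K'$ be the union of the marked clusters and their neighbours in $\Lambda$. Output the union $K$ of those components of $\Gamma[K']$ that have at most $3Dq^2$ vertices.

Property (a) is immediate. For (b), fix $W$ and put $F=\delta(W)$. Let $\mathcal{E}$ be the event that no hyperedge of $F$ is ever selected. Then
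\begin{equation}\label{eq:survive}
\Pr[\mathcal{E}]\ge(1+D/s)^{-sR}\ge \exp(-DR)\ge 3^{-D}(2q)^{-6D}.
\end{equation}
Under $\mathcal{E}$, every cluster is contained in $W$ or disjoint from it. Conditioning on $\mathcal{E}$ does not affect the selections of the hyperedges outside $F$.

Call a nonempty set $Y\subseteq W$ \emph{weak} if $|\delta(Y)\setminus F|\le s/(2D)$. Call a cluster inside $W$ \emph{settled} if it has a weak subset.

\begin{claim}\label{cl:settle}
Conditioned on $\mathcal{E}$, with probability at least $1/2$ all clusters inside $W$ are settled after the first phase.
\end{claim}

\begin{proof}
Suppose that a round starts with $u$ unsettled clusters inside $W$, and let $X$ be one of them. Since $X$ is not weak, $m=|\delta(X)\setminus F|$ exceeds $s/(2D)$. The probability that none of these $m$ hyperedges is selected in the round is
\[
(1+D/s)^{-m}\le\frac1{1+mD/s}\le\frac23 .
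\]
So the number $u'$ of unsettled clusters that take part in a merge has expectation at least $u/3$. A cluster that contains a settled cluster is settled. Hence an unsettled cluster created in this round consists of at least two old unsettled clusters, and the round ends with at most $u-u'/2$ unsettled clusters. In expectation this is at most $5u/6$.

Initially $u\le|W|\le q$. After $R$ rounds the expected number of unsettled clusters is at most $q(5/6)^R\le q\exp(-R/6)\le1/2$, and Markov's inequality gives the claim.
\end{proof}

\begin{claim}\label{cl:dominate}
Suppose that $\mathcal{E}$ holds and all clusters inside $W$ are settled. Then there is a family $\mathcal{A}$ of at most $3D$ clusters inside $W$ such that every cluster inside $W$ belongs to $N_\Lambda[\mathcal{A}]$.
\end{claim}

\begin{proof}
All clusters inside $W$ are small, as $|N_\Gamma[W]|\le q$. For each such cluster $X$ fix a weak set $Y_X\subseteq X$. Call $X$ \emph{exceptional} if $|\delta(Y_X)|\le s/D$, and \emph{ordinary} otherwise. Choose one vertex of $Y_X$ for each exceptional $X$. Any two chosen vertices $u,v$ satisfy $\lambda_H(u,v)=\lambda_{H_t}(u,v)\le s/D$, by Lemma~\ref{lem:split}(ii). By~\eqref{eq:conn}, there are fewer than $D$ exceptional clusters.

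If $X$ is ordinary, then $|\delta(Y_X)\cap F|>s/D-s/(2D)$, so $X$ meets more than $s/(2D)$ hyperedges of $F$. Take a maximal family $\mathcal{B}$ of ordinary clusters such that no hyperedge of $F$ meets two of them. Since $|F|\le s$, we have $|\mathcal{B}|\le2D$. By maximality, for every other ordinary cluster $X$ some hyperedge meets both $X$ and a member of $\mathcal{B}$. These two clusters are adjacent in $\Lambda$ by Lemma~\ref{lem:split}(i). So we may let $\mathcal{A}$ consist of $\mathcal{B}$ and the exceptional clusters.
\end{proof}

Fix an outcome of the first phase to which Claim~\ref{cl:dominate} applies. In $\Lambda$, the closed neighbourhood of any cluster has at most $q$ members. So at most $3Dq^3$ clusters lie within distance $3$ of $\mathcal{A}$. The probability that the marked ones among them are exactly the members of $\mathcal{A}$ is at least
\begin{equation}\label{eq:mark}
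(q^{-3})^{3D}(1-q^{-3})^{3Dq^3}\ge q^{-9D}4^{-3D}.
\end{equation}

Assume that this happens, and let $K^*$ be the union of the clusters in $N_\Lambda[\mathcal{A}]$. Then $W\subseteq K^*\subseteq K'$. Since a small cluster has at most $q$ vertices, $|K^*|\le3Dq^2$. Suppose that a vertex $v\in K'$ has a $\Gamma$-neighbour in $K^*$. The cluster of $v$ is within distance $2$ of $\mathcal{A}$, and within distance $1$ of a marked cluster. That marked cluster is within distance $3$ of $\mathcal{A}$, so it belongs to $\mathcal{A}$, and $v\in K^*$. Thus $K^*$ is a union of components of $\Gamma[K']$, and therefore $W\subseteq K^*\subseteq K$.

By~\eqref{eq:survive}, Claim~\ref{cl:settle} and~\eqref{eq:mark}, we get $\Pr[W\subseteq K]\ge(6\cdot2^{12})^{-D}q^{-15D}$. This is at least $q^{-17D}$, because $q\ge3\cdot5^5$.
\end{proof}

\subsection{Dynamic programming}\label{ssec:dp}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
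Whenever Lemma~\ref{lem:adm} or Lemma~\ref{lem:conn} finds a shattered set, we output it and stop. We start with Lemma~\ref{lem:conn}, and then compute $(T,\beta)$ and the hypergraphs $H_t$.

Each hyperedge of $H$ is a clique of $G$, so we can assign it to one node whose bag contains it. For a colouring $c'$ of $\gamma(t)$, let $\val_t(c')$ be the sum of $f_e(c'|_e)$ over the hyperedges $e$ assigned to the subtree rooted at $t$. The \emph{signature} of $c'$ is the pair $(c'|_{\sigma(t)},\val_t(c'))$. Working from the leaves up, we compute for each node $t$ a table $\mathcal{T}_t$ of signatures. Each signature is stored together with a \emph{witness}, a colouring of $\gamma(t)$ that has it. At the end we output the witnesses stored at the root.

To compute $\mathcal{T}_t$, run the algorithm of Lemma~\ref{lem:shrink} independently $q^{17D}\lceil\ln(10|V(T)|)\rceil$ times. For every set $K$ obtained and every colour $a\in[k]$, proceed as follows.

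Let $K_1,\ldots,K_p$ be the vertex sets of the components of $\Gamma_t[K]$, and let $K_0=\emptyset$. Compute the set $\Psi_i$ of $s$-admissible colourings of $K_i$ by Lemma~\ref{lem:adm}. Here admissibility refers to $H$, and $\Psi_0$ contains only the empty colouring. For $\psi\in\Psi_i$, let $\bar\psi$ be the extension of $\psi$ that gives colour $a$ to all of $\beta(t)\setminus K$.

An \emph{item} is either a hyperedge $e$ assigned to $t$, whose \emph{scope} is $e$, or a child $t'$ of $t$, whose scope is $\sigma(t')$. A scope is a clique of $\Gamma_t$, so it meets at most one of $K_1,\ldots,K_p$. Attach the item to that set, or to $K_0$ if there is none. In the same way, let $K_j$ be the set that meets $\sigma(t)$, with $j=0$ if there is none.

For subsets of $M$ write $P+Q=\{x+y:x\in P,\ y\in Q\}$; the empty sum is $\{0\}$. For $\psi\in\Psi_i$ put
\[
S_i(\psi)=\sum_{e}\{f_e(\bar\psi|_e)\}+\sum_{t'}\{x\in M:(\bar\psi|_{\sigma(t')},x)\in\mathcal{T}_{t'}\},
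\qquad S_i=\bigcup_{\psi\in\Psi_i}S_i(\psi),
\]
where the sums range over the items attached to $K_i$. We insert into $\mathcal{T}_t$ the pairs
\[
(\bar\psi|_{\sigma(t)},x)\qquad\text{for all }\psi\in\Psi_j\text{ and }x\in S_j(\psi)+\sum_{i\ne j}S_i .
\]
All sums are computed one term at a time, and for each element we remember one way of obtaining it.

Every inserted pair is a signature. Indeed, it comes from one colouring of each $K_i$ and one entry of each table $\mathcal{T}_{t'}$. The colourings of the sets $K_i$, together with colour $a$ outside $K$, form a colouring of $\beta(t)$. This colouring agrees on $\sigma(t')$ with the witness of the chosen entry of $\mathcal{T}_{t'}$. The sets $\alpha(t')$ partition $\gamma(t)\setminus\beta(t)$, so all these colourings combine into a colouring of $\gamma(t)$. Each item contributes exactly once to $x$, so this colouring is a witness for the pair.

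Now fix a colouring $c$ with $|\delta(c)|\le s$. For each node $t$, Lemma~\ref{lem:major} gives a colour $a_t$ and a set $W_t$, and Lemma~\ref{lem:split}(iii) gives $|\delta_{H_t}(W_t)|\le s$. By Lemma~\ref{lem:shrink}(b), the probability that no set $K$ sampled at $t$ contains $W_t$ is at most $1/(10|V(T)|)$. So with probability at least $9/10$, unless we stop early, every node $t$ gets a set $K\supseteq W_t$.

In this event we show by induction that $\mathcal{T}_t$ contains the signature of $c|_{\gamma(t)}$. Consider the iteration with $K\supseteq W_t$ and $a=a_t$. Each $\psi_i=c|_{K_i}$ is $s$-admissible, and $\bar\psi_i$ is a restriction of $c$. By the induction hypothesis, $S_i(\psi_i)$ contains the sum of the values $f_e(c|_e)$ and $\val_{t'}(c|_{\gamma(t')})$ over the items attached to $K_i$. These sums add up to $\val_t(c|_{\gamma(t)})$, so the signature is inserted. In particular, the root stores a witness of value $\val(c)$.

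For the running time, there are $\Ohs(kq^{17D})$ iterations in total. In each of them $|K_i|\le3Dq^2$, so Lemma~\ref{lem:adm} takes time $\Ohs((Dq)^{\Oh(D)})$ and $|\Psi_i|\le(Dq)^{\Oh(D)}$. An iteration inserts at most $|\Psi_j||M|$ pairs, and every partial sum is a subset of $M$. As $q=(rs)^{\Oh(1)}$, the total time is $\Ohs((Drs)^{\Oh(D)})$.
\end{proof}

\section{$k$-cuts}\label{sec:kcut}

We now show that a shattered set returned by Theorem~\ref{thm:opt} yields a cheap $k$-cut. Section~\ref{ssec:uncross} contains the uncrossing argument. Section~\ref{ssec:pen} defines a problem that covers all our objectives, and Section~\ref{ssec:exact} solves it when the optimum is a small integer.

\subsection{Uncrossing}\label{ssec:uncross}

The sets in the following proof are those of the uncrossing theorem of Chandrasekaran and Chekuri~\cite{CC20}; see also~\cite{CC23}. We bound their boundaries by comparison with level sets, a standard device for submodular functions. Note that the rank plays no role.

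\begin{lemma}\label{lem:uncross}
Let $Z$ be an $s$-shattered set of size $4\ell$ in a weighted hypergraph, where $\ell\ge1$. Then there are pairwise disjoint nonempty sets $Y_1,\ldots,Y_\ell$, whose union is not $V$, such that $w\big(\bigcup_{i}\delta(Y_i)\big)\le s$. They can be found in time $\Ohs(2^{\Oh(\ell)})$.
\end{lemma}

\begin{proof}
Choose $A\subseteq Z$ that maximizes $\mu_Z(A)$, and let $s_0\le s$ be the maximum. Replacing $A$ by $Z\setminus A$ if necessary, we can pick distinct $u_1,\ldots,u_{2\ell}\in Z\setminus A$. For each $i$ take a set $U_i$ with $U_i\cap Z=A\cup\{u_i\}$ and $w(\delta(U_i))\le s_0$. For $v\in V$ let $I(v)=\{i:v\in U_i\}$, and define
\[
Y_i=\{v:I(v)=\{i\}\}\quad(1\le i\le2\ell),\qquad V_j=\{v:|I(v)|\ge j\}\quad(3\le j\le2\ell).
\]
The sets $Y_i$ are pairwise disjoint, and $u_i\in Y_i$. Moreover $V_j\cap Z=A$, so $w(\delta(V_j))\ge s_0$.

For a hyperedge $e$ put
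\[
x(e)=|\{i:e\in\delta(U_i)\}|,\qquad y(e)=|\{i:e\in\delta(Y_i)\}|,\qquad z(e)=|\{j:e\in\delta(V_j)\}|.
\]
Then
\begin{equation}\label{eq:levels}
\sum_e w(e)\big(x(e)-z(e)\big)\le2\ell s_0-(2\ell-2)s_0=2s_0 .
\end{equation}

We claim that $x(e)-z(e)\ge\min(y(e),2)$ for every $e$. Let $m_-$ and $m_+$ be the least and the greatest value of $|I(v)|$ over $v\in e$. We have
\[
x(e)=\Big|\bigcup_{v\in e}I(v)\Big|-\Big|\bigcap_{v\in e}I(v)\Big|\ge m_+-m_-,
\qquad z(e)=\max(m_+,2)-\max(m_-,2).
\]
Hence $x(e)\ge z(e)$, which settles the case $y(e)=0$. If $y(e)\ge1$, then $m_-\le1$, so $z(e)=\max(m_+,2)-2$. Also $I$ is not constant on $e$, so $x(e)\ge\max(m_+-1,1)=z(e)+1$. If $y(e)\ge2$, then $I$ takes two different singleton values on $e$. The intersection above is then empty, and $x(e)\ge\max(m_+,2)=z(e)+2$. This proves the claim.

Choose $\ell$ of the $2\ell$ sets $Y_i$ uniformly at random. A hyperedge $e$ lies in the boundary of some chosen set with probability at most $\min(y(e),2)/2$. By the claim and~\eqref{eq:levels}, the expected weight of these hyperedges is at most $s_0$. We find a good choice by trying all of them. The chosen sets do not cover $V$, since they miss the other sets $Y_i$.
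\end{proof}

\subsection{Penalized cuts}\label{ssec:pen}

In the following problem a hyperedge pays according to how it is split, and there are $d$ accounts to which it can pay. Here $\varphi(e)$ denotes the set of colours that $\varphi$ uses on $e$.

\medskip\noindent
\fbox{\begin{minipage}{0.97\textwidth}
\pkc\\
{\bf Input:} A hypergraph $H$ with weights $w$, integers $d\ge1$ and $2\le k\le n$, and for each hyperedge $e$ a polynomial-time computable \emph{penalty} $g_e:[k]^e\to\mathbb{Z}_{\ge0}^d$. We require that $g_e(\varphi)=0$ if $\varphi$ is constant, and $1\le\|g_e(\varphi)\|_1\le|\varphi(e)|$ otherwise.\\
{\bf Goal:} Find a $k$-cut $c$ that minimizes $\cost_w(c)=\big\|\sum_{e\in E}w(e)\,g_e(c|_e)\big\|_\infty$.
\end{minipage}}
\medskip

We write $\OPT_w$ for the minimum. The special cases below are described by their penalties on non-constant colourings.
\begin{itemize}
\item \hkc{} has $d=1$ and penalty $1$.
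\item The connectivity objective has $d=1$ and penalty $|\varphi(e)|-1$.
\item The sum of the boundary weights of the parts has $d=1$ and penalty $|\varphi(e)|$. This problem is known as \textsc{Hypergraph $k$-Partition}.
\item The maximum boundary weight of a part has $d=k$, and the penalty is the indicator vector of $\varphi(e)$.
\item Given weight functions $w_1,\ldots,w_d$ and budgets $b_1,\ldots,b_d>0$, take $d$ copies of each hyperedge $e$. The $i$-th copy has weight $w_i(e)/b_i$, and its penalty is the $i$-th unit vector. The cost of a $k$-cut $c$ is then $\max_i w_i(\delta(c))/b_i$.
\end{itemize}

The conditions on the penalties imply that every colouring $c$ of $V$ satisfies
\begin{equation}\label{eq:cost}
w(\delta(c))/d\le\cost_w(c)\le r\cdot w(\delta(c)).
\end{equation}

\begin{lemma}\label{lem:cheap}
Let $\ell\ge k$. Given an $s$-shattered set of size $4\ell$, one can find in time $\Ohs(2^{\Oh(\ell)})$ a $k$-cut $c$ with $w(\delta(c))\le s$ and $\cost_w(c)\le2(k-1)rs/\ell$.
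\end{lemma}

\begin{proof}
Take $Y_1,\ldots,Y_\ell$ from Lemma~\ref{lem:uncross}, ordered by increasing $w(\delta(Y_i))$. A hyperedge meets at most $r$ of these sets, so $\sum_{i\le\ell}w(\delta(Y_i))\le rs$ and $\sum_{i<k}w(\delta(Y_i))\le(k-1)rs/\ell$. Let $c$ give colour $i$ to $Y_i$ for $i<k$, and colour $k$ to all other vertices. This is a $k$-cut, and $\delta(c)\subseteq\bigcup_i\delta(Y_i)$ gives the first bound. A hyperedge with $j\ge2$ colours lies in $\delta(Y_i)$ for at least $j-1\ge j/2$ indices $i<k$, and its penalty has $\ell_1$-norm at most $j$. Hence $\cost_w(c)\le2\sum_{i<k}w(\delta(Y_i))$, which gives the second bound.
\end{proof}

\subsection{Instances with a small optimum}\label{ssec:exact}

From now on let
\begin{equation}\label{eq:D}
D=\begin{cases}4k&\text{for \hkc,}\\ 8dkr&\text{for \pkc{} in general.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:exact}
There is a randomized algorithm that, given an instance with integer weights and an integer $b\ge1$, runs in time $\Ohs((Drb)^{\Oh(D)})$ and returns a $k$-cut. If $\OPT_w\le b$, this $k$-cut is optimal with probability at least $9/10$.
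\end{theorem}

\begin{proof}
By~\eqref{eq:cost}, $\OPT_w=0$ exactly when the hyperedges of positive weight leave at least $k$ components, and this case is easy. Otherwise we perform the following step for each $x\in\{1,\ldots,b\}$. We return the cheapest $k$-cut found, or an arbitrary one if none is found.

Put $s=dx$. Form an unweighted hypergraph $H^*$ with $\min(w(e),s+1)$ copies of each hyperedge $e$, and a new hyperedge $\{v\}$ for each vertex $v$. A vertex set or a colouring cuts at most $s$ hyperedges of $H^*$ exactly when it cuts weight at most $s$ in $H$. In particular, $H$ and $H^*$ have the same $s$-shattered sets.

Let $M=\{0,\ldots,x+1\}^d\times2^{[k]}$. Its operation is addition truncated at $x+1$ in the first $d$ coordinates, and union in the last. For each $e$ of positive weight, give one of its copies the function $\varphi\mapsto(w(e)g_e(\varphi),\emptyset)$, truncated in the same way, and give the other copies the zero function. Give the new hyperedge $\{v\}$ the function $\varphi\mapsto(0,\{\varphi(v)\})$. The value of a colouring then consists of its truncated cost vector and the set of colours it uses. Apply Theorem~\ref{thm:opt} to $H^*$. If it returns a list, keep the $k$-cuts on the list. If it returns a shattered set, apply Lemma~\ref{lem:cheap} with $\ell=D/4$.

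Consider the step with $x=\OPT_w$. By~\eqref{eq:cost}, an optimal $k$-cut $c$ has $w(\delta(c))\le s$. So with probability at least $9/10$ we obtain a colouring of value $\val(c)$ or a shattered set. A colouring of value $\val(c)$ is a $k$-cut of cost $x$. A shattered set also gives a $k$-cut of cost at most $x$. For \hkc{} this follows from the first bound of Lemma~\ref{lem:cheap}, as $s=x$. In general it follows from the second, as $2(k-1)r\cdot dx/(2dkr)\le x$.

Since $d,k\le D$, we have $s\le Db$ and $|M|\le(Db)^{\Oh(D)}$. The running time follows from Theorem~\ref{thm:opt}.
\end{proof}

\section{Arbitrary weights}\label{sec:weights}

In this section we prove Theorem~\ref{thm:main} together with its counterpart for the other objectives.

\begin{theorem}\label{thm:general}
There is a randomized algorithm that, given an instance of \pkc{} of rank at most $r$ and $\eps\in(0,1]$, runs in time $\Ohs((dkr/\eps)^{\Oh(dkr)})$ and returns a $k$-cut. With probability at least $2/3$, its cost is at most $(1+\eps)\OPT_w$.
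\end{theorem}

We make the optimum logarithmic by Karger's sampling method~\cite{Kar}, which was used for this purpose in~\cite{LSS}. The count of near-optimal cuts that the method needs comes from the lemmas we already have. We may assume that $\OPT_w>0$.

\begin{lemma}\label{lem:count}
For every integer $j\ge1$, there are at most $n^{48jdkr}$ $k$-cuts of cost at most $j\cdot\OPT_w$.
\end{lemma}

\begin{proof}
Put $s=jd\cdot\OPT_w$ and $\ell=2jdkr$. By Lemma~\ref{lem:cheap}, an $s$-shattered set of size $4\ell$ would give a $k$-cut of cost at most $\frac{k-1}{k}\OPT_w$. So there is no such set. By~\eqref{eq:cost}, every $k$-cut of cost at most $j\cdot\OPT_w$ is an $s$-admissible colouring of $V$. By Lemma~\ref{lem:adm}, there are at most $(k^2n)^{8\ell}\le n^{24\ell}$ of these.
\end{proof}

Let $\eta=\eps/3$ and $L=\lceil200\,dkr^2\eta^{-2}\ln n\rceil$. For $p>0$, define random integer weights $\hat w$ by rounding each $p\,w(e)$ up or down, independently, so that $\mathbb{E}\,\hat w(e)=p\,w(e)$.

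\begin{lemma}\label{lem:sample}
Suppose that $L\le p\cdot\OPT_w\le2L$. With probability at least $99/100$, we have $\OPT_{\hat w}\le3L$ and every $k$-cut $c$ that is optimal for $\hat w$ satisfies $\cost_w(c)\le(1+\eps)\OPT_w$.
\end{lemma}

\begin{proof}
The weight $\hat w(e)$ is a sum of $\lfloor p\,w(e)\rfloor$ ones and one Bernoulli variable. So for a fixed $k$-cut $c$, each coordinate of $\sum_e\hat w(e)g_e(c|_e)$ is a sum of independent variables in $[0,r]$. Its mean is $p$ times the same coordinate for $w$.

Apply the first bound of~\eqref{eq:chernoff} to each of the $d$ coordinates of one $k$-cut that is optimal for $w$. This shows that
\begin{equation}\label{eq:upper}
\OPT_{\hat w}\le(1+\eta)\,p\cdot\OPT_w
\end{equation}
fails with probability at most $d\exp(-\eta^2L/(3r))\le d\,n^{-66dkr}$.

Next let $c$ be any $k$-cut, and let $j=\lfloor\cost_w(c)/\OPT_w\rfloor\ge1$. Apply the second bound of~\eqref{eq:chernoff} to a coordinate at which $\cost_w(c)$ is attained. This shows that
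\begin{equation}\label{eq:lower}
\cost_{\hat w}(c)\ge(1-\eta)\,p\cdot\cost_w(c)
\end{equation}
fails with probability at most $\exp(-\eta^2jL/(2r))\le n^{-100jdkr}$. Since $j+1\le2j$, Lemma~\ref{lem:count} shows that at most $n^{96jdkr}$ $k$-cuts have a given value of $j$. As $n,k,r\ge2$, the total failure probability is at most
\[
d\,n^{-66dkr}+\sum_{j\ge1}n^{-4jdkr}<\frac1{100}.
\]

Suppose that~\eqref{eq:upper} holds, and that~\eqref{eq:lower} holds for all $k$-cuts. Then $\OPT_{\hat w}\le\frac43\cdot2L\le3L$. If $c$ is optimal for $\hat w$, the two inequalities give $\cost_w(c)\le\frac{1+\eta}{1-\eta}\OPT_w$. Finally, $\frac{1+\eta}{1-\eta}\le1+3\eta=1+\eps$, because $\eta\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Let $w^*$ be the largest weight of a hyperedge cut by some fixed optimal solution. By~\eqref{eq:cost}, $w^*/d\le\OPT_w\le r|E|w^*$. Consider the numbers $B=2^iw(e)/d$, where $w(e)>0$ and $i$ is an integer with $0\le i\le\log_2(dr|E|)$. There are polynomially many of them, and one satisfies $B\le\OPT_w\le2B$.

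For each such $B$, sample $\hat w$ with $p=L/B$, and run the algorithm of Theorem~\ref{thm:exact} on $\hat w$ with $b=3L$. Among the $k$-cuts obtained, return the one that is cheapest for $w$. For the right value of $B$, Lemma~\ref{lem:sample} applies. So the result is a $(1+\eps)$-approximation with probability at least $\frac{99}{100}\cdot\frac9{10}>\frac23$.

The running time is
\[
\Ohs\big((DrL)^{\Oh(D)}\big)=\Ohs\big((Dr/\eps)^{\Oh(D)}(\ln n)^{\Oh(D)}\big).
\]
The power series of the exponential function gives $(\ln n)^m\le m!\cdot n$ for every positive integer $m$. Hence the running time is $\Ohs((Dr/\eps)^{\Oh(D)})$. The two values of $D$ in~\eqref{eq:D} give the two theorems.
\end{proof}

\section{Polynomial rank}\label{sec:lower}

We finish by showing that Theorem~\ref{thm:main} does not extend to polynomial rank, and that the exponent of $r$ has to grow with $k$. The construction is that of Chekuri and Li~\cite{CL}, with padding added.

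\begin{theorem}\label{thm:lower}
Fix $\rho>0$, and consider a randomized $(1+\eps)$-approximation algorithm for \hkc{} on unweighted hypergraphs of rank $r\le n^\rho$. Let $f$ be a computable function.
\begin{enumerate}[(i)]
\item If the algorithm runs in time $\Ohs(f(k,\eps))$, then \textsc{Clique} has a randomized fixed parameter algorithm.
\item If it runs in time $\Ohs(f(k,\eps)\,r^{o(\sqrt k)})$, then the randomized Exponential Time Hypothesis fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G$ be a simple graph on $\nu$ vertices in which we seek a clique of size $a\ge2$. We may assume that $G$ has at least $\binom a2$ edges. Put $k=\binom a2+1$ and $m=\nu^{\lceil1/\rho\rceil}$. The hypergraph has vertex set $E(G)\cup\{z_0,\ldots,z_m\}$. For each $v\in V(G)$ it has a hyperedge $e_v$, consisting of $z_0$ and the edges of $G$ incident with $v$. It also has $a+1$ copies of $\{z_{i-1},z_i\}$ for each $i\in[m]$. Its rank is at most $\nu\le n^\rho$, and its size is polynomial in $\nu$.

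Delete at most $a$ hyperedges, and let $X$ be the set of those $v$ for which $e_v$ is deleted. The vertices $z_i$ stay connected. An edge of $G$ becomes an isolated vertex if both its ends are in $X$, and otherwise it stays connected to $z_0$. So there are exactly $1+|E(G[X])|$ components. Hence a $k$-cut of weight at most $a$ exists if and only if $G$ has a clique of size $a$.

For $\eps=1/(a+1)$ we have $(1+\eps)a<a+1$, so a $(1+\eps)$-approximation decides which case holds. This proves~(i). In case~(ii) we solve \textsc{Clique} in time $f'(a)\,\nu^{o(a)}$ for a computable $f'$, which the hypothesis rules out~\cite{CHKX}.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that \hkc{} has a parameterized approximation scheme for rank $n^{o(1)}$, and that under standard assumptions it has none for rank $n^\rho$. For bounded rank, the same method covers the other usual partitioning objectives, as well as several criteria at once. The algorithm of Section~\ref{sec:opt} needs no knowledge of the objective beyond a bound on the VC-dimension of the relevant cuts, so it may be useful in other settings where tree packings are not available. Some questions remain.

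\begin{enumerate}[(a)]
\item What is the best exponent of $r$ when the dependence on $k$ and $\eps$ may be arbitrary? Our results place it between the orders $\sqrt k$ and $k$.
\item Can the scheme be made deterministic? Randomness is used in Lemma~\ref{lem:shrink} and in Lemma~\ref{lem:sample}.
\item Can the rank be removed from the exponent in Theorem~\ref{thm:general} for the objectives listed in Section~\ref{ssec:pen}? For the connectivity objective the proof of Theorem~\ref{thm:lower} does not apply, and a scheme might exist with no restriction on the rank.
\end{enumerate}

\end{document}
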